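\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Up}{\mathcal U}
\newcommand{\Lo}{\mathcal L}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Pent}{\operatorname{Pent}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\ser}[1]{k\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
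\title{One family of pentagram relations suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markarian's pentagram relations form two families of quadratic
equations, upper and lower. Together they are equivalent to the
pentagon equation for normalized group-like series satisfying
reversal. We treat each family separately and for arbitrary series.
Over any commutative ring, the solutions of the lower family are,
up to explicit trivial modifications, exactly the group-like
solutions of the pentagon equation. The same holds for the upper
family if and only if the ring is reduced. Modulo shuffle, the
upper family misses exactly one relation in each weight $n\ge3$,
the duality $\zeta(n)=\zeta(2,1,\dots,1)$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper studies the pentagram relations introduced by Markarian
in \cite{Markarian}. They express the invariance, under a reflection
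of the pentagon, of a column with two entries built from a
noncommutative series in two variables. The two entries give the
\emph{upper} and the \emph{lower} family. Both consist of equations
of degree at most two in the coefficients of the series.

The main theorem of that paper, \cite[Theorem~3]{Markarian}, concerns
complex series which are normalized, group-like, and satisfy
reversal. For these, the two families together are equivalent to
Drinfeld's pentagon equation. Under the same hypotheses the lower
family is enough if the quadratic coefficient is invertible
\cite[Subsection~4.1]{Markarian}, a condition which excludes the
Grothendieck--Teichm\"uller group. Group-likeness can be deduced
when reversal and normalization are kept
\cite[Subsection~4.4]{Markarian}. The upper family on its own is
calculated there through weight five, where it gives fewer
equations than the lower one.

We determine what each family says about an arbitrary series with
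constant term $1$. Two modifications of a series trivially preserve
the relations: changing the coefficients which do not occur in them,
and multiplying by a series in one of the variables. We prove that,
over any commutative ring, the solutions of the lower family are
exactly the modifications of normalized group-like solutions of the
pentagon equation (Theorem~\ref{thm:lower}). Thus this one family
contains the shuffle relations, reversal, the pentagon equation, and
the upper family, with no condition on the quadratic coefficient.

In spite of the low-weight calculations, the upper family has the
same solutions over $\mathbb C$, and over every reduced ring. Over
every nonreduced ring it has more (Theorem~\ref{thm:upper}). For
group-like series we identify the difference: the pentagon equation
is equivalent to the upper family together with the relations
$\zeta(n)=\zeta(2,1,\dots,1)$, $n\ge3$, none of which can be omitted
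(Theorem~\ref{thm:missing}).

Combined with the recent proof of the Deligne--Drinfeld conjecture
\cite{OpenAI,Willwacher}, Theorem~\ref{thm:lower} shows that the lower
family alone presents the algebra of motivic multiple zeta values.
This answers the question in \cite{Markarian} about the relation of
the pentagram Maurer--Cartan equation to the motivic Galois group.
The three theorems themselves do not use \cite{OpenAI,Willwacher}.

Earlier reformulations of the associator equations start from
group-like or Lie series. Furusho deduced reversal and the hexagons
from the pentagon \cite{FurushoPentagon}, and proved its equivalence
with the confluence relations of Hirose and Sato
\cite{HiroseSato,FurushoConfluence}. Enriquez and Furusho describe
$\mathrm{GRT}_1$ as a stabilizer \cite{EFStabilizer}.
Our proofs are algebraic, and rest on rewriting the pentagram
relations as a congruence modulo a right ideal. Several of the tools
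are borrowed. The two decompositions of the five-point algebra are
dual to those of Oi and Ueno \cite{OiUeno}, and Fox calculus for a
forgetful projection is used in \cite{EFBetti}. The reflection $\rho$
below plays the role of the M\"obius involution of \cite{HiroseSato}.
The specialization which detects shuffle is taken from
\cite[Subsection~4.4]{Markarian}. For the upper family we use the
identity between pentagons given by the three-dimensional
associahedron, familiar from \cite{Drinfeld,BarNatan}.

Section~\ref{sec:algebras} fixes notation and
Section~\ref{sec:pentagram} derives the congruence.
Sections~\ref{sec:lower} and~\ref{sec:upper} treat the lower and the
upper family, and Section~\ref{sec:motivic} gives the motivic
consequences. Appendix~\ref{app:six} contains the calculations with
six markings.

\section{Residue algebras and forgetful projections}
\label{sec:algebras}

\subsection{Series and shuffles}

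Let $k$ be a commutative ring. Unless stated otherwise,
noncommutative algebras and their tensor products are completed for
the degree, and their ideals are closed. Generators of degree one
are primitive for the coproduct $\Delta$. Put $\A=\ser{u,v}$.

For an element $H$ of a free algebra, $H[w]$ is the coefficient of
the word $w$, extended linearly in $w$. The Fox derivatives are
defined by $H=H[1]+\sum_x x\,\partial_xH$, the sum running over the
letters. We write $\sh$ for the shuffle product and $\rev$ for word
reversal. A series $H$ with $H[1]=1$ is group-like if and only if
$H[w\sh w']=H[w]H[w']$ for all words. A primitive series vanishes on
shuffles of two nonempty words. The antipode
$w\mapsto(-1)^{|w|}\rev(w)$ inverts group-like series and negates
primitive ones.

\begin{lemma}\label{lem:shuffle}
Let $\Sigma$ be a subset of the alphabet. The shuffles $w\sh w'$,
where $w$ begins with a letter of $\Sigma$ and $w'$ contains no letter
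of $\Sigma$, form a basis of the span of the words containing a letter
of $\Sigma$. If a group-like or primitive series has no word beginning
with a letter of $\Sigma$, then it has no word containing one.
\end{lemma}

\begin{proof}
The shuffle $w\sh w'$ equals $w'w$ plus words whose first letter from
$\Sigma$ occurs earlier. This proves the first assertion, and the
second follows from it.
\end{proof}

\begin{definition}
A series $\Phi\in\A$ is \emph{normalized} if
$\Phi(u,0)=\Phi(0,v)=1$. It satisfies \emph{reversal} if
$\Phi(v,u)\Phi(u,v)=1$.
\end{definition}

If $\Phi$ is normalized and group-like, then
\begin{equation}\label{eq:shift}
\Phi(x+z,y)=\Phi(x,y)\Phi(z,0)=\Phi(x,y)
\qquad\text{when }[z,x]=[z,y]=0.
\end{equation}

\subsection{The residue algebras}

For $n\ge4$, let $R_n$ be generated by $r_{ij}=r_{ji}$,
$1\le i\ne j\le n$, subject to
\[
\sum_{j\ne i}r_{ij}=0,\qquad \sum_{i<j}r_{ij}=0,\qquad
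[r_{ij},r_{lm}]=0\quad\text{for distinct }i,j,l,m.
\]
The second relation is redundant when $2$ is invertible. One has
$[r_{ij},r_{il}+r_{jl}]=0$, and the sum of the $r_{ij}$ over the pairs
in a set of markings equals the same sum for its complement.
Eliminating the marking $n$ identifies $R_n$ with the enveloping
algebra of the Drinfeld--Kohno Lie algebra $\mathfrak t_{n-1}$ modulo
its central element $\sum t_{ij}$.

Let $p_i:R_n\to R_{n-1}$ forget the marking $i$, by sending all
$r_{ij}$ to zero. The decomposition of the Drinfeld--Kohno Lie algebra
as a semidirect product with a free Lie algebra holds over $\Z$
\cite{FalkRandell,Ihara}, and we use it in the following form. For
fixed $i$, the $r_{ij}$ generate a subalgebra $\F_i$ which is free on
any $n-2$ of them. It is stable under commutators with the generators
of $R_n$. If a subalgebra $C$ generated in degree one is mapped
isomorphically onto $R_{n-1}$ by $p_i$, multiplication gives
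\begin{equation}\label{eq:fibration}
\F_i\otimes C\simeq R_n\simeq C\otimes\F_i.
\end{equation}
In particular, $R_n$ has a homogeneous basis defined over $\Z$, to
which the word \emph{coefficient} refers. Moreover, $\F_i$ consists of
the $x$ with $(\id\otimes p_i)\Delta x=x\otimes1$. Hence it contains
every group-like $g$ with $p_i(g)=1$.

\subsection{Five markings}

Put $R=R_5$ and, as in \cite{Markarian},
\[
a=r_{12},\quad b=r_{23},\quad c=r_{34},\quad d=r_{45},\quad e=r_{15}.
\]
Put also $s=r_{13}=d-a-b$. Then
\begin{equation}\label{eq:relations}
\begin{gathered}
{}[a,c]=[a,d]=[b,d]=[b,e]=[c,e]=0,\\
[a,b]=[s,a]=[b,s]=[s,c-e].
\end{gathered}
\end{equation}
We shall use the consequences
\begin{equation}\label{eq:rules}
\begin{gathered}
as+bs=s(a+b),\qquad ba=a(b+s)-sa,\\
es=(b+c)s+s(e-b-c).
\end{gathered}
\end{equation}
The reflections $\sigma=(13)(45)$, $\varrho=(15)(24)$,
$\rho=\sigma\varrho\sigma$ and the projections act as follows. The
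target of each projection is written as the free algebra on the two
letters in its row.
\[
\begin{array}{c|ccccc}
&a&b&c&d&e\\ \hline
\sigma&b&a&e&d&c\\
\varrho&d&c&b&a&e\\
\rho&e&d&c&b&a\\
p_1&0&b&c&b&0
\end{array}
\qquad\qquad
\begin{array}{c|ccccc}
&a&b&c&d&e\\ \hline
p_2&0&0&e&d&e\\
p_3&a&0&0&a&e\\
p_4&a&b&0&0&b\\
p_5&a&b&a&0&0
\end{array}
\]
Here $\F_1=\ser{a,e,s}$ and $\F_3=\ser{b,c,s}$, and
\eqref{eq:fibration} gives
\begin{equation}\label{eq:two-decompositions}
R=\ser{b,c}\oplus aR\oplus eR\oplus sR
 =\ser{a,e}\oplus bR\oplus cR\oplus sR.
\end{equation}
In each decomposition the last three summands are free right modules.
Their sums are $\ker p_1$ and $\ker p_3$, respectively. We denote the
corresponding Fox derivatives by $\partial_a,\partial_e,\partial_s$
and $\partial'_b,\partial'_c,\partial'_s$. They are right $R$-linear
on these kernels.

\begin{definition}
Let $\Pent(k)$ be the set of normalized group-like $\Phi\in\A$ which
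satisfy reversal and the pentagon equation
\begin{equation}\label{eq:pentagon}
\Phi(a,b)\Phi(d,e)\Phi(b,c)=\Phi(d,c)\Phi(a,e).
\end{equation}
\end{definition}

\begin{rem}
Our $\Phi$ is $\rev A(u,v)$, where $A(e_0,e_1)$ is the series of
\cite{Markarian}. Under reversal, word reversal in $R$ turns
\eqref{eq:pentagon} into the equation
$A(b,c)A(d,e)A(a,b)A(c,d)A(e,a)=1$ used there.
\end{rem}

\section{The pentagram congruence}
\label{sec:pentagram}

\subsection{The two families}

\begin{definition}[{\cite[Subsections~3.3--3.4]{Markarian}}]
For $\Phi\in\A$ with constant term $1$, put $F=\partial_v\Phi$ and
\[
\begin{gathered}
X=\begin{pmatrix}a&0\\1&d\end{pmatrix},\qquad
Y=\begin{pmatrix}e&cs\\0&e-b-c\end{pmatrix},\\
\begin{pmatrix}S^{(1)}\\S^{(2)}\end{pmatrix}
=\begin{pmatrix}1+eF(X,Y)_{11}\\F(X,Y)_{21}\end{pmatrix}
 \bigl(1+cF(b,c)\bigr).
\end{gathered}
\]
The \emph{upper relation} is $\sigma S^{(1)}=S^{(1)}$, and the
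\emph{lower relation} is $\sigma S^{(2)}=S^{(2)}$. Their coefficient
equations are the two families.
\end{definition}

For any $F\in\A$ put $P_F=F(X,Y)_{21}$. Define a continuous linear map
$F\mapsto N_F$ by the recursion
\begin{equation}\label{eq:recursion}
N_F=aN_{\partial_uF}+eN_{\partial_vF}+sP_{\partial_vF}.
\end{equation}
Both maps lower the degree by one. The values of $N$ lie in the
two-sided ideal generated by $s$.

\begin{lemma}\label{lem:entries}
We have $F(X,Y)_{11}=F(a,e)+cN_F$ and
\begin{equation}\label{eq:fox-entries}
F(a+s,e)\equiv F(d,e)\equiv F(a,e)+cN_F+sP_F\pmod{bR}.
\end{equation}
Moreover, $\varrho P_F=P_F$.
\end{lemma}

\begin{proof}
For a matrix $M$ we have $(XM)_{11}=aM_{11}$ and
$(YM)_{11}=eM_{11}+csM_{21}$. Since $c$ commutes with $a$ and $e$,
the first formula follows by induction.

The element $b$ commutes with $d$ and $e$. This gives the first
congruence, and shows that $d$ and $e$ act on $R/bR$ from the left.
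By \eqref{eq:rules}, the row $(1,s)$ satisfies
\[
d\,(1,s)\equiv(1,s)X,\qquad e\,(1,s)\equiv(1,s)Y\pmod{bR}.
\]
Hence $F(d,e)(1,s)\equiv(1,s)F(X,Y)$, and the first entry is the
second congruence.

Thus $F(d,e)-F(a,e)\equiv sP_F$ modulo $bR+cR$. The reflection
$\varrho$ negates the left side, preserves $bR+cR$, and sends $s$ to
$-b-c-s$. By \eqref{eq:two-decompositions}, it fixes $P_F$.
\end{proof}

The last assertion is also proved in \cite[Appendix~B.2]{Markarian}.

\begin{definition}
The \emph{level} of a word in $u,v$ is the number of letters $v$ which
have a letter $u$ somewhere to their right. The words of level zero
are the $u^iv^j$.
\end{definition}

\begin{lemma}\label{lem:kernel}
If $F$ involves only words of level zero, then $N_F=0$. Conversely, if
$N_F\in Rb+Rc$, then $F$ involves only words of level zero.
\end{lemma}

\begin{proof}
Matrix multiplication gives
\begin{equation}\label{eq:level-zero}
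P_{u^iv^j}=\sum_{l=0}^{i-1}a^ld^{\,i-1-l}e^j.
\end{equation}
In particular $P_{v^j}=0$, and \eqref{eq:recursion} gives the first
assertion.

For the converse, take $F$ homogeneous. Let $x\mapsto\bar x$ be the
projection of $R=\F_1\oplus(Rb+Rc)$ onto $\F_1$; it is left
$\F_1$-linear. If $\bar N_F=0$, then \eqref{eq:recursion} gives
$\bar N_{\partial_uF}=\bar N_{\partial_vF}=\bar P_{\partial_vF}=0$.
By induction, $\partial_uF$ and $\partial_vF$ involve only words of
level zero. For $i\ge1$, the element
$\bar P_{u^iv^j}=\sum_la^l(a+s)^{i-1-l}e^j$ is $s^{i-1}e^j$ plus words
containing $a$. Therefore $\partial_vF\in k[v]$, as required.
\end{proof}

\subsection{The congruence}

\begin{definition}
For $\Phi,\Phi'\in\A$, with arbitrary constant terms, put
$F=\partial_v\Phi$ and $T=\Phi[1]+vF$, and define $F',T'$ similarly.
Put
\begin{align*}
D(\Phi,\Phi')&=\Phi(a+s,e)\Phi'(b,c)-\Phi'(b+s,c)\Phi(a,e),\\
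\Up(\Phi,\Phi')&=[F(a,e),F'(b,c)]+N_FT'(b,c)-\sigma(N_{F'})T(a,e),\\
\Lo(\Phi,\Phi')&=P_FT'(b,c)-\sigma(P_{F'})T(a,e).
\end{align*}
Let $\h$ be the right ideal $aR+bR+sR$.
\end{definition}

These expressions are bilinear, and $\Up,\Lo$ depend only on the
classes of $\Phi,\Phi'$ modulo $u\A$. If $\Phi[1]=1$,
Lemma~\ref{lem:entries} gives
\[
S^{(1)}-\sigma S^{(1)}=ec\,\Up(\Phi,\Phi),\qquad
S^{(2)}-\sigma S^{(2)}=\Lo(\Phi,\Phi).
\]
Left multiplication by $ec$ is injective. Hence the upper and lower
relations are $\Up(\Phi,\Phi)=0$ and $\Lo(\Phi,\Phi)=0$.

\begin{prop}\label{prop:congruence}
There is a decomposition
\begin{equation}\label{eq:quotient}
R=\h\oplus k\oplus e\,\ser{a,e}\oplus c\,\ser{b,c}
  \oplus ecR\oplus esR,
\end{equation}
and
\begin{equation}\label{eq:congruence}
D(\Phi,\Phi')\equiv ec\,\Up(\Phi,\Phi')+es\,\Lo(\Phi,\Phi')\pmod\h.
\end{equation}
Thus $\Up=0$ if and only if $D\in\h+esR$, and $\Lo=0$ if and only if
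$D\in\h+ecR$. Both right ideals are stable under $\sigma$.
\end{prop}

\begin{proof}
Multiply the first decomposition in \eqref{eq:two-decompositions} on
the left by $b$. Since $ba,bs\in aR+sR$ and $be=eb$, we obtain
\[
\h=b\,\ser{b,c}\oplus aR\oplus sR\oplus ebR.
\]
The second decomposition, applied to the factor $R$ of $eR$, now gives
\eqref{eq:quotient}.

Modulo $\h$ we may replace $\Phi,\Phi'$ by $T,T'$ in
$\Phi(a+s,e)\Phi'(b,c)$, because $b$ commutes with $a+s$ and $e$. By
\eqref{eq:fox-entries}, this product is congruent to
\begin{multline*}
\Phi[1]\Phi'[1]+\Phi[1]\,cF'(b,c)+\Phi'[1]\,eF(a,e)\\
+ec\bigl(F(a,e)F'(b,c)+N_FT'(b,c)\bigr)+es\,P_FT'(b,c).
\end{multline*}
The other term of $D$ is obtained by exchanging the two series and
applying $\sigma$. This reflection preserves $\h$ and fixes $ec$, and
$\sigma(es)=cs\equiv es$ by \eqref{eq:rules}. Subtraction gives
\eqref{eq:congruence}.
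\end{proof}

\subsection{Restriction to a fiber}

\begin{lemma}\label{lem:fiber}
Let $x\in\F_1$ satisfy $p_3(x)=0$.
\begin{enumerate}
\item If $x\in\h+ecR$, then no word of $x$ begins with $e$.
\item If $x\in\h+esR$, then every word of $x$ begins with $a$, with
$s$, or with $ea^js$ for some $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $x$ homogeneous. Every word of $x$ contains $s$, hence so
does every word of $\gamma=\partial_ex$. Thus $\gamma\in\ker p_3$ and
\begin{equation}\label{eq:gamma}
x\equiv e\gamma\equiv ec\,\partial'_c\gamma+es\,\partial'_s\gamma
\pmod\h.
\end{equation}

In the first case $\partial'_s\gamma=0$. Write
$\gamma=\sum_ww(a,e)\,s\,x_w$, with $w$ running over words and
$x_w\in\F_1$. Modulo the two-sided ideal $\ker p_3\cdot\ker p_1$,
formulas \eqref{eq:rules} give $as\equiv sb$ and $es\equiv-s(b+c)$.
Consequently
\[
\partial'_s\bigl(w(a,e)s\bigr)\equiv w(b,-b-c)\pmod{\ker p_1}.
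\]
Suppose that $\gamma\ne0$, and let $l$ be the largest length of a word
with $x_w\ne0$. In $R=\ser{b,c}\otimes\F_1$, the part of
$\partial'_s\gamma$ of degree $l$ in the first factor is
$\sum_{|w|=l}w(b,-b-c)\otimes x_w$. It is nonzero, since $b$ and
$-b-c$ are free generators. This contradiction shows that $\gamma=0$.

In the second case $\partial'_c\gamma=0$, so $\gamma\in bR+sR$. For
$r\in R$, formulas \eqref{eq:rules} give
\[
\partial_a(br)=(b+s)\partial_ar-s\,\partial_sr,\qquad
\partial_e(br)=b\,\partial_er.
\]
Thus $\partial_a$ preserves $bR+sR$, and $\partial_e$ maps it into
$bR$. It follows that $\partial_e\partial_a^j\gamma\in bR\cap\F_1=0$
for all $j$. No word of $\gamma$ begins with $a^je$, so each begins
with some $a^js$.
\end{proof}

For group-like $\Phi,\Phi'$, put $Z=\Phi'(b+s,c)\Phi(a,e)$ and
\begin{equation}\label{eq:g}
g=g(\Phi,\Phi')=\Phi(a+s,e)\Phi'(b,c)Z^{-1},
\qquad D(\Phi,\Phi')=(g-1)Z.
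\end{equation}
The element $g$ is group-like and $p_1(g)=p_3(g)=1$. Hence
$g\in\F_1\cap\F_3$, and Lemma~\ref{lem:fiber} may be applied to $g-1$
and to $\sigma(g)-1$.

\section{The lower relation}
\label{sec:lower}

\subsection{From the lower relation to shuffle}

Reversal only determines the coefficients which are absent from the
pentagram relations.

\begin{lemma}\label{lem:reversal}
For $T\in1+v\A$, the series $\Psi=T(v,u)^{-1}T(u,v)$ is the unique
series which satisfies reversal and is congruent to $T$ modulo $u\A$.
It is normalized if $T(0,v)=1$.
\end{lemma}

\begin{proof}
Since $T(v,u)\in1+u\A$, the displayed series has these properties.
Conversely, for any $\Psi\equiv T$ satisfying reversal we have
$T(v,u)\equiv\Psi^{-1}$ modulo $v\A$. Then $T(v,u)\Psi$ is congruent
to $T$ modulo both $u\A$ and $v\A$, and so equals $T$.
\end{proof}

\begin{prop}\label{prop:shuffle}
A normalized series satisfying reversal and the lower relation is
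group-like.
\end{prop}

\begin{proof}
Let $\Psi$ be the series. Put $F=\partial_v\Psi$, $T=1+vF$, $P=P_F$,
and $G=F(v,u)$. The lower relation is $P\,T(b,c)=\sigma(P)T(a,e)$. By
Lemma~\ref{lem:entries}, $\rho$ fixes $\sigma(P)$, so that also
$\rho(P)T(d,c)=\sigma(P)T(e,a)$. Eliminate $\sigma(P)$ and use
Lemma~\ref{lem:reversal}:
\begin{equation}\label{eq:rho-lower}
P\,T(b,c)=\rho(P)\,T(d,c)\,\Psi(a,e).
\end{equation}

Write $u_1,v_1$ and $u_2,v_2$ for the generators of the two factors of
$\A\otimes\A$. The homomorphism $\mu=(p_4\otimes p_3)\Delta$ is
\[
\mu(a,b,c,d,e)=(u_1+u_2,\ v_1,\ 0,\ u_2,\ v_1+v_2).
\]
Applying $\mu$ and $\mu\rho$ to \eqref{eq:fox-entries} gives
\begin{align*}
F(u_2,v_1+v_2)&\equiv\Delta F-u_1\,\mu(P)
 &&\pmod{v_1(\A\otimes\A)},\\
F(v_1,u_1+u_2)&\equiv\Delta G-v_2\,\mu\rho(P)
 &&\pmod{u_2(\A\otimes\A)}.
\end{align*}
Hence $\mu(P)=\partial_{u_1}\Delta F$ and
$\mu\rho(P)=\partial_{v_2}\Delta G$. Since $T(u,0)=1$, the image of
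\eqref{eq:rho-lower} is
\begin{equation}\label{eq:specialized}
\partial_{u_1}\Delta F=(\partial_{v_2}\Delta G)\,\Delta\Psi.
\end{equation}
By Lemma~\ref{lem:reversal}, $\Psi=1+vF-uG\Psi$. Together with
\eqref{eq:specialized}, this gives
\[
\partial_{u_1}\partial_{v_2}\Delta\Psi
=\partial_{u_1}\Delta F-\partial_{v_2}(\Delta G\,\Delta\Psi)
=-G(u_1,v_1)\,\partial_{v_2}\Delta\Psi.
\]
The series $\Psi\otimes\Psi$ satisfies the same equation, because
$\partial_u\Psi=-G\Psi$.

Suppose that $\Delta\Psi-\Psi\otimes\Psi$ vanishes in degrees less
than $n$. Its part of degree $n$ is then killed by
$\partial_{u_1}\partial_{v_2}$. So $\Psi[f\sh f']=\Psi[f]\Psi[f']$ in
total length $n$, provided that $f$ begins with $u$ and $f'$ begins
with $v$. For words $f,f'$ with these first letters,
\[
(f\sh v^i)\sh(f'\sh u^j)=(f\sh u^j)\sh(f'\sh v^i),
\]
and the two factors on the right again consist of words beginning with
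$u$ and $v$, respectively. In total length $n$, the value of $\Psi$ on
this product is therefore
\[
\Psi[f]\Psi[u^j]\Psi[f']\Psi[v^i]=\Psi[f\sh v^i]\,\Psi[f'\sh u^j].
\]
By Lemma~\ref{lem:shuffle}, the shuffle relation holds in length $n$
whenever one word contains $u$ and the other contains $v$. The
remaining pairs of nonempty words are powers of the same letter, and
for these it follows from normalization.
\end{proof}

\subsection{From the lower relation to pentagon}

\begin{theorem}\label{thm:lower}
Let $k$ be a commutative ring, and let $\Phi\in\A$ have constant
term $1$. The following conditions are equivalent.
\begin{enumerate}
\item $\Phi$ satisfies the lower relation.
\item $\Phi$ satisfies the upper and the lower relation.
\item There are $\Psi\in\Pent(k)$ and $h\in1+vk[[v]]$ such that
\[
\Phi\equiv\Psi\,h(v)\pmod{u\A}.
\]
\end{enumerate}
The pair $(\Psi,h)$ is unique. If $\Phi$ is normalized, and either is
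group-like or satisfies reversal, then $\Phi=\Psi$.
\end{theorem}

\begin{proof}
Since $e$ commutes with $b,c$ and $c$ commutes with $a,e$,
\[
D(\Phi h,\Phi h)=D(\Phi,\Phi)\,h(e)h(c).
\]
By Proposition~\ref{prop:congruence}, each relation is preserved by
right multiplication by $h(v)$. For $\Psi\in\Pent(k)$, equations
\eqref{eq:shift} and \eqref{eq:pentagon} give
\[
D(\Psi,\Psi)=\bigl(1-\Psi(a,b)\bigr)\Psi(d,e)\Psi(b,c)\in\h.
\]
Thus (3) implies (2), which contains (1).

Assume (1), and put $h=\Phi(0,v)$. Lemma~\ref{lem:reversal} gives a
normalized $\Psi\equiv\Phi h^{-1}$ satisfying reversal. These choices
are forced, which proves uniqueness. The series $\Psi$ satisfies the
lower relation, so it is group-like by Proposition~\ref{prop:shuffle}.
By \eqref{eq:shift},
\[
g=g(\Psi,\Psi)=\Psi(d,e)\Psi(b,c)\Psi(a,e)^{-1}\Psi(d,c)^{-1},
\]
and $g-1\in\h+ecR$. Lemmas~\ref{lem:fiber}(1) and~\ref{lem:shuffle}
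show that $g\in\ser{a,s}$. This subalgebra also contains
$\Psi(b,a)=\Psi(-a-s,a)$, and $p_5$ is injective on it. Since
$p_5(g)=\Psi(b,a)$, we get $g=\Psi(b,a)=\Psi(a,b)^{-1}$. This is
\eqref{eq:pentagon}.

Finally, let $\Phi$ be normalized, so that $h=1$. Under reversal,
$\Phi=\Psi$ by Lemma~\ref{lem:reversal}. If $\Phi$ is group-like, so
is $\Phi\Psi^{-1}\in1+u\A$. By Lemma~\ref{lem:shuffle} it is a series
in $u$ alone, and setting $v=0$ shows that it equals $1$.
\end{proof}

\section{The upper relation}
\label{sec:upper}

\subsection{Six markings}

In $R_6$ put
\[
\begin{gathered}
E_1=r_{16},\qquad E_2=r_{12}+r_{16}+r_{26},\qquad E_3=r_{45},\\
B_1=r_{12}+r_{13}+r_{14},\qquad B_2=r_{13}+r_{14}+r_{23}+r_{24},\\
B_3=r_{14}+r_{24}+r_{34}.
\end{gathered}
\]
Define five homomorphisms $R\to R_6$ by the table
\[
\begin{array}{c|ccccc|c}
&a&b&s&e&c&I_1,I_2,I_3,I_5\\ \hline
\iota_1&r_{12}&r_{23}&r_{13}&E_1&E_2&1,2,3,6\\
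\iota_2&r_{23}&r_{34}&r_{24}&E_2&E_3&2,3,4,16\\
\iota_3&r_{12}&r_{23}+r_{24}&r_{13}+r_{14}&E_1&E_2&1,2,34,6\\
\iota_4&r_{12}+r_{13}&r_{24}+r_{34}&r_{14}&E_1&E_3&1,23,4,6\\
\iota_5&r_{13}+r_{23}&r_{34}&r_{14}+r_{24}&E_2&E_3&12,3,4,6
\end{array}
\]
Each comes from the usual cabling map, which sends $r_{ij}$, for
$ij\in\{12,13,23,15,25\}$, to the sum of the generators indexed by
$I_i\times I_j$; note that $c=r_{12}+r_{15}+r_{25}$. We have added
$r_{16}$ to the images of $e,c$ in the second row, $r_{23}$ to the
image of $c$ in the fourth, and $r_{12}$ to the images of $e,c$ in the
fifth. The added element commutes with the image of the cabling map,
so the relations are preserved.

The subalgebras $C_4=\iota_1(R)$ and $C_1=\iota_2(R)$ are sections of
$p_4$ and $p_1$. By \eqref{eq:fibration},
\begin{equation}\label{eq:six-decompositions}
R_6=C_1\oplus\bigoplus_{j=2,3,4,6}r_{1j}R_6
   =C_4\oplus\bigoplus_{l=1,2,3,5}r_{4l}R_6.
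\end{equation}
Let $\partial_{16}$ be the Fox derivative for $r_{16}$ in the first
decomposition, and $\partial'_{34},\partial'_{45}$ those for
$r_{34},r_{45}$ in the second.

\begin{lemma}\label{lem:six}
Let $I\subset R_6$ be the two-sided ideal generated by $r_{24}$.
\begin{enumerate}
\item $\partial_{16}$ commutes with $\partial'_{34}$ and
$\partial'_{45}$.
\item $I$ is stable under $\partial'_{34}$ and $\partial'_{45}$, and
$R_6=I\oplus\bigl(\ser{r_{34},r_{45},r_{14}}\otimes C_4\bigr)$.
\item Let $H\in\A$, $\nu=\sigma(N_H)$, and
$x,y\in r_{12}R_6+r_{13}R_6$. Then
\[
\partial_{16}^2\bigl(H(B_3,E_3)(x+E_1y)\bigr)
=\iota_4\bigl((\partial_e\nu)e-\nu\bigr)\,y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:six}.
\end{proof}

\begin{prop}\label{prop:three}
Let $\Phi_1,\Phi_2,\Phi_3$ be group-like, with
$\Up(\Phi_i,\Phi_j)=0$ for $i<j$. If the word $w$ begins with $v$ and
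has level at least $3$, then
\[
\Phi_3[w]\,\Lo(\Phi_1,\Phi_2)=0.
\]
\end{prop}

\begin{proof}
Write $g_{ij}=g(\Phi_i,\Phi_j)$ and $D_{ij}=D(\Phi_i,\Phi_j)$.
Consider the products
\begin{align*}
W_{123}&=\Phi_1(B_1,E_1)\,\Phi_2(r_{23}+r_{24},E_2)\,\Phi_3(r_{34},E_3),\\
W_{213}&=\Phi_2(B_2,E_2)\,\Phi_1(r_{12},E_1)\,\Phi_3(r_{34},E_3),\\
W_{321}&=\Phi_3(B_3,E_3)\,\Phi_2(r_{13}+r_{23},E_2)\,\Phi_1(r_{12},E_1),\\
W_{312}&=\Phi_3(B_3,E_3)\,\Phi_1(r_{12}+r_{13},E_1)\,\Phi_2(r_{23},E_2),\\
W_{132}&=\Phi_1(B_1,E_1)\,\Phi_3(r_{24}+r_{34},E_3)\,\Phi_2(r_{23},E_2).
\end{align*}
The last two factors of $W_{213}$ commute. The table and
\eqref{eq:g} give
\[
\begin{gathered}
W_{123}=\iota_3(g_{12})W_{213},\quad
W_{213}=\iota_5(g_{23})W_{321},\quad
W_{132}=\iota_4(g_{13})W_{312},\\
W_{312}-W_{321}=\Phi_3(B_3,E_3)\,\iota_1(D_{12}),\\
W_{123}-W_{132}=\Phi_1(B_1,E_1)\,\iota_2(D_{23}).
\end{gathered}
\]

Fix $j\ge0$, and put
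$\delta=\partial'_{45}(\partial'_{34})^j\partial'_{45}$ and
$\Theta=\partial_{16}^2\delta=\delta\,\partial_{16}^2$. By
Lemma~\ref{lem:fiber}(2), $\partial_{16}^2$ kills
$\iota_3(g_{12}-1)R_6$ and $\iota_4(g_{13}-1)R_6$. By the same lemma
for $\sigma(g_{23})-1$, every word of $g_{23}-1\in\F_3$ begins with
$b$, $s$, or some $cb^is$. Hence $\delta$ kills
$\iota_5(g_{23}-1)R_6$. It follows that
$\Theta W_{123}=\Theta W_{321}$ and $\Theta W_{132}=\Theta W_{312}$,
and therefore
\[
\Theta\bigl(\Phi_3(B_3,E_3)\,\iota_1(D_{12})\bigr)
=-\Theta\bigl(\Phi_1(B_1,E_1)\,\iota_2(D_{23})\bigr).
\]
On the left apply $\delta$ first, and on the right apply
$\partial_{16}^2$ first. With
$H=\partial_v\partial_u^j\partial_v\Phi_3$, this gives
\[
\partial_{16}^2\bigl(H(B_3,E_3)\,\iota_1(D_{12})\bigr)
=-\delta\bigl((\partial_v^2\Phi_1)(B_1,E_1)\,\iota_2(D_{23})\bigr).
\]
The element $D_{23}$ lies in the ideal generated by $s$, and
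$\iota_2(s)=r_{24}$. So the right side belongs to $I$.

Put $\gamma=\partial_eg_{12}$. Then $D_{12}\in e\gamma Z+aR+sR$, with
$Z$ the unit of \eqref{eq:g}, and $\gamma\in aR+sR$ by
Lemma~\ref{lem:fiber}(2). Lemma~\ref{lem:six}(3) now gives
\[
\iota_4(M)\,\iota_1(\gamma)\in I,\qquad
M=(\partial_e\nu)e-\nu,\quad\nu=\sigma(N_H).
\]
Expand $M=\sum_ff(b,c,s)M_f(a,e)$ over words $f$ in three letters.
Modulo $I$,
\[
\iota_4(M)\equiv
\sum_ff(r_{34},r_{45},r_{14})\,\iota_1\bigl(M_f(a+s,e)\bigr).
\]
By Lemma~\ref{lem:six}(2),
\begin{equation}\label{eq:separated}
M_f(a+s,e)\,\gamma=0\qquad\text{for every }f.
\end{equation}

Let $\mathfrak c\subset k$ be the ideal generated by the coefficients
of $H$ at words of positive level. Lemma~\ref{lem:kernel} over
$k/\mathfrak c$ shows that all coefficients of the $M_f$ lie in
$\mathfrak c$. Their constant terms already generate $\mathfrak c$.
Indeed, modulo these constant terms we have $M\in Ra+Re$, hence
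$\nu\in Ra+Re$ and $N_H\in Rb+Rc$, and Lemma~\ref{lem:kernel} applies
again.

Suppose that $\mathfrak c$ kills the components of $\gamma$ of degree
less than $n$. The degree $n$ part of \eqref{eq:separated} then says
that each $M_f(0,0)$ kills the component of degree $n$. By induction,
$\mathfrak c\gamma=0$. Since
$\Lo(\Phi_1,\Phi_2)=(\partial'_s\gamma)Z$ by \eqref{eq:congruence} and
\eqref{eq:gamma}, it too is killed by $\mathfrak c$. Finally, every
word $w$ in the statement has the form $vu^jvw'$ with $w'$ of positive
level, and then $\Phi_3[w]=H[w']\in\mathfrak c$.
\end{proof}

\subsection{Removing group-likeness}

Let $\mathcal O$ be the span of the empty word and the words beginning
with $v$. It is a commutative algebra under $\sh$, which we do not
complete. For a word $f\in\mathcal O$ and $\Phi\in\A$, define
$\Phi^f\in\A$ by $\Phi^f[w]=\Phi[f\sh w]$.

\begin{lemma}\label{lem:translate}
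If $\Up(\Phi,\Phi')=0$, then
$\Up(\Phi^f,\Phi')=\Up(\Phi,(\Phi')^f)=0$.
\end{lemma}

\begin{proof}
The homomorphism $(\id\otimes p_3)\Delta:R\to R\otimes\A$ sends $a,e$
to $a+u,e+v$ and fixes $b,c,s$. It maps the right ideal
$J=\h+esR=\h+[e,s]R$ into $J\otimes\A+R\otimes u\A$. The coefficient
of $f$ in the image of $D(\Phi,\Phi')$ is $D(\Phi^f,\Phi')$. Since $f$
does not begin with $u$, it lies in $J$. The other assertion follows
from $\sigma D(\Phi,\Phi')=-D(\Phi',\Phi)$.
\end{proof}

\begin{cor}\label{cor:level-three}
If $\Phi\in\A$ satisfies the upper relation, then
$\Phi[w]\,\Lo(\Phi,\Phi)=0$ for every word $w$ which begins with $v$
and has level at least $3$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:shuffle}, the products $f\sh u^i$, with $f$ a word
in $\mathcal O$, form a basis of the full shuffle algebra. Those with
$i\ge1$ span an ideal. Hence there is a group-like series
$\mathbf\Phi$ over the ring $\mathcal O$ such that $\mathbf\Phi[f]=f$
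for $f\in\mathcal O$. Let $\mathbf\Phi_1,\mathbf\Phi_2,\mathbf\Phi_3$
be its three copies over $\mathcal O^{\otimes3}$. Let $\mathfrak I$ be
the ideal of this ring generated by the coefficients of
$\Up(\mathbf\Phi_i,\mathbf\Phi_j)$, $i<j$.

Consider the linear form
$\lambda(f_1\otimes f_2\otimes f_3)=\Phi[f_1]\Phi[f_2]\Phi[f_3]$.
Bilinearity of $\Up$ and Lemma~\ref{lem:translate} give
\[
\lambda\bigl((f_1\otimes f_2\otimes f_3)\,
 \Up(\mathbf\Phi_1,\mathbf\Phi_2)\bigr)
=\Phi[f_3]\,\Up(\Phi^{f_1},\Phi^{f_2})=0,
\]
and similarly for the other two pairs. Thus $\lambda(\mathfrak I)=0$.
By Proposition~\ref{prop:three} over
$\mathcal O^{\otimes3}/\mathfrak I$, the coefficients of
$\mathbf\Phi_3[w]\,\Lo(\mathbf\Phi_1,\mathbf\Phi_2)$ lie in
$\mathfrak I$. Apply $\lambda$.
\end{proof}

\subsection{From the upper relation to the lower one}

\begin{theorem}\label{thm:upper}
Let $\Phi\in\A$ have constant term $1$ and satisfy the upper relation.
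Let $\m\subset k$ be the ideal generated by its coefficients at the
words which begin with $v$ and contain $u$. Then
\[
\m^4\,\Lo(\Phi,\Phi)=0.
\]
In particular, $\Phi$ satisfies the conditions of
Theorem~\ref{thm:lower} if $k$ is reduced, or if $\m$ contains a
non-zero-divisor. Conversely, over every nonreduced ring there is a
normalized group-like series which satisfies the upper relation and
not the lower one.
\end{theorem}

\begin{proof}
Let $\m_l$ be generated by the coefficients at words which begin with
$v$ and have level at least $l$; thus $\m_1=\m$. By
Corollary~\ref{cor:level-three}, it suffices to prove that
$\m_2^2\subset\m_3$ and $\m_1^2\subset\m_2$. Put $F=\partial_v\Phi$.

For the first inclusion, pass to $k/\m_3$. Let $f$ begin with $v$ and
have level at least $2$. If $w$ begins with $v$ and contains $u$, all
words of $f\sh w$ begin with $v$ and have level at least $3$. Hence
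$\Phi^f\equiv h(v)$ modulo $u\A$, for a series $h$ with
$h(0)=\Phi[f]$. Lemma~\ref{lem:translate} gives
\[
0=\Up(\Phi,\Phi^f)=N_F\,h(c).
\]
So $\Phi[f]N_F\in Rc$. Lemma~\ref{lem:kernel}, applied to $\Phi[f]F$,
gives $\Phi[f]\m_2=0$.

For the second inclusion, pass to $k/\m_2$. Then
$F=\sum z_{ij}u^iv^j$ and $N_F=0$, and the upper relation becomes
\[
\sum z_{ij}z_{i'j'}\,[a^i,b^{i'}]\,e^jc^{j'}=0.
\]
The elements $[a^i,b^{i'}]e^jc^{j'}$ with $i,i'\ge1$ are linearly
independent. To see this, shift $p_5$ by central variables
$\eta,\theta$, sending $(a,b,c,d,e)$ to $(a,b,a+\eta,0,\theta)$, and
take the highest power of $\eta$ in a homogeneous relation. Hence
$z_{ij}z_{i'j'}=0$ for $i,i'\ge1$, that is, $\m_1^2=0$.

Since $P_{v^j}=0$, the coefficients of $\Lo(\Phi,\Phi)$ lie in $\m$.
Their fifth powers therefore vanish, which settles the reduced case.
The case of a non-zero-divisor is immediate.

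Finally, let $\varepsilon\ne0$, $\varepsilon^2=0$, and $n\ge3$. The
series
\begin{equation}\label{eq:example}
\Phi=1+\varepsilon\,(\ad u)^{n-1}v
\end{equation}
is normalized and group-like, with $F=\pm\varepsilon u^{n-1}$. Thus
$\Up(\Phi,\Phi)=0$, whereas \eqref{eq:level-zero} gives
$p_5\Lo(\Phi,\Phi)=\pm\varepsilon(a^{n-2}-b^{n-2})\ne0$.
\end{proof}

\begin{rem}
The upper equation $\zeta(2)\zeta(3)=\zeta(2)\zeta(2,1)$, found in
weight five in \cite[Appendix~C]{Markarian}, illustrates the mechanism:
a lower relation reappears in the upper family in a higher weight,
multiplied by other coefficients. We do not claim that the exponent
$4$ is optimal.
\end{rem}

\subsection{The missing relations}

We now show that the series \eqref{eq:example} account for the whole
difference between the two families in the group-like case. Put
$t=a+s$. The reflection $\rho$ preserves $\F_1=\ser{a,e,t}$; it
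exchanges $a$ with $e$ and negates $t$.

\begin{lemma}\label{lem:dihedral}
Let $\pi\in\F_1\cap(\h+esR)$ be homogeneous and primitive. If
$p_2\pi=p_3\pi=p_5\pi=0$ and $\sigma\pi=\rho\pi=-\pi$, then $\pi=0$.
\end{lemma}

\begin{proof}
We work with uncompleted algebras. For $h\in k\langle a,s\rangle$ put
$y(h)=\ad(h)e$, where $\ad$ is extended multiplicatively from the
generators. By Lazard elimination \cite[Section~0.3]{Reutenauer}, the
$y(w)$, for words $w$ in $a,s$, freely generate a subalgebra
$\mathcal Y$, and
$k\langle a,e,s\rangle=k\langle a,s\rangle\otimes\mathcal Y$. Since
$\pi$ is primitive and vanishes at $e=0$, it is a primitive element of
$\mathcal Y$.

Write $\pi=\sum_wy(w)\pi_w$ with $\pi_w\in\mathcal Y$. Then
$\partial_e\pi=\sum_w(-1)^{|w|}\rev(w)\pi_w$. Let $\mathfrak a$ be the
two-sided ideal of $k\langle a,s\rangle$ generated by $s$. By
Lemma~\ref{lem:fiber}(2),
$\partial_e\pi\in\mathfrak a\otimes\mathcal Y$, so $\pi_{a^j}=0$ for
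all $j\ge0$. By Lemma~\ref{lem:shuffle},
\[
\pi=\sum_m\pi_m,\qquad\pi_m\in y(\mathfrak a)^{\otimes m},
\]
where $m$ is the degree in $e$. Suppose that $\pi\ne0$, and take the
largest $m$ with $\pi_m\ne0$. We restrict $\pi_m$ in three steps.

First use the letters $a,e,t$. Since $\rho\pi=-\pi$, the degree of
$\pi$ in $a$ is also $m$. The ideal $\mathfrak a$ has the basis
$w-t^{|w|}$, where $w$ is a word in $a,t$ containing $a$. The
coefficient of $\prod_iy(w_i-t^{|w_i|})$ in $\pi_m$ is also the
coefficient of $\prod_iy(w_i)$ in its expansion by words in $a,t$. If
it is nonzero, each $w_i$ must therefore contain exactly one $a$. Thus
$\pi_m$ is a polynomial in the elements $y(t^ist^j)$.

Next let $\mathcal T$ be the subalgebra generated by $a,b,s$, in which
$d$ is central, and put $q=[s,e]$. Since $b=d-t$ commutes with $t$
and $e$, we have $\ad(wd^j)q=y(wst^j)$ for every word $w$ in $s,t$.
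The words $wst^j$ form a basis of $\mathfrak a$. Hence
\[
\mathcal T=k\langle s,t\rangle\otimes k[d]
          =k\langle a,b\rangle\otimes k[d],
\]
and $h\mapsto\ad(h)q$ identifies $\mathcal T$ with $y(\mathfrak a)$.
The first step says that $\pi_m\in k[b,d]^{\otimes m}$. By
\eqref{eq:relations}, $\sigma q=q+[s,a]$, so that
\[
\sigma\bigl(\ad(h)q\bigr)\in\ad(\sigma h)q+k\langle a,s\rangle.
\]
The part of $\sigma\pi=-\pi$ of degree $m$ in $e$ is therefore
$\sigma^{\otimes m}\pi_m=-\pi_m$. It follows that
\[
\pi_m\in k[b,d]^{\otimes m}\cap k[a,d]^{\otimes m}=k[d]^{\otimes m}.
\]
Thus $\pi_m$ is a polynomial in the elements $y(st^j)$.

Finally, let $\pi'$ be the part of $\pi$ of degree $m$ in both $a$
and $e$, in the letters $a,e,t$. It is obtained from $\pi_m$ by
replacing each $y(st^j)$ by $-y(at^j)$, and $\rho\pi'=-\pi'$. With
$a_j=(\ad t)^ja$, we have $\rho\,y(at^j)=(-1)^{j+1}y(a_j)$. The
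elements $a$, $at^j$, $a_j$, for $j\ge1$, are part of a basis of
$k\langle a,t\rangle$, because $a_j$ contains $t^ja$ with coefficient
$1$. Hence only $j=0$ occurs, and $\pi_m$ is a multiple of $[s,e]^m$.
But $p_2\pi=0$ says that $\pi$ vanishes at $a=0$. So $\pi_m=0$, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:missing}
Let $k$ be a commutative ring. A normalized group-like series $\Phi$
belongs to $\Pent(k)$ if and only if it satisfies the upper relation
and
\begin{equation}\label{eq:duality}
\Phi[vu^{n-1}]=(-1)^n\Phi[v^{n-1}u]\qquad\text{for all }n\ge3.
\end{equation}
If $k$ is not reduced, none of these equations can be omitted.
\end{theorem}

For the period associator, \eqref{eq:duality} is
$\zeta(n)=\zeta(2,1,\dots,1)$.

\begin{proof}
The antipode formula gives
\begin{equation}\label{eq:antipode}
\bigl(\Phi(v,u)-\Phi(u,v)^{-1}\bigr)[w]
=\Phi[w(v,u)]-(-1)^{|w|}\Phi[\rev w].
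\end{equation}
Taking $w=uv^{n-1}$ shows that reversal implies \eqref{eq:duality}.
With Theorem~\ref{thm:lower}, this proves necessity. The series
\eqref{eq:example} violates \eqref{eq:duality} in weight $n$ only,
which proves the last assertion.

For sufficiency, put $g=g(\Phi,\Phi)$, $Q=\Phi(d,e)\Phi(b,c)$, and
\[
\Pi=g\,\Phi(b,a)^{-1}=Q\,\Phi(a,e)^{-1}\rho(Q)^{-1}.
\]
If $\Pi=1$, then $g-1\in\h$. The lower relation then holds, and
Theorem~\ref{thm:lower} applies. Suppose instead that $\Pi-1$ has a
nonzero lowest term $\pi$, of degree $n$. The element $\Pi$ is
group-like, its images under $p_1,p_2,p_3,p_5$ equal $1$, and
$\Pi-1\in\h+esR$. Thus $\pi$ satisfies the hypotheses of
Lemma~\ref{lem:dihedral}, except possibly for the two symmetries.

We have $\Pi\,\rho(\Pi)=Q\bigl(\Phi(e,a)\Phi(a,e)\bigr)^{-1}Q^{-1}$.
Hence $\Phi(v,u)\Phi(u,v)=1+\chi$ modulo degrees greater than $n$,
where $\chi$ is primitive of degree $n$ and
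\[
\chi(a,e)=-\pi-\rho\pi.
\]
We claim that $\chi=0$. Its coefficients are given by
\eqref{eq:antipode}. They vanish at $u^n$ and $v^n$ by normalization,
at $vuvu$ identically, and at $uv^{n-1}$ and $u^{n-1}v$ by
\eqref{eq:duality}, which is trivially true for $n=2$. Since $\chi$ is
primitive, they also vanish at the reversed words $v^{n-1}u$ and
$vu^{n-1}$.

Let $a^*,e^*,t^*$ be the basis dual to $a,e,t$. The basis dual to
$a,e,s$ is $a^*+t^*,e^*,t^*$. By Lemma~\ref{lem:fiber}(2), $\pi$ is
killed by every tensor beginning with $e^*(a^*+t^*)^ie^*$. Hence
$\rho\pi$ is killed by every tensor beginning with
$a^*(e^*-t^*)^ja^*$. Being primitive, it is also killed by every
tensor ending in this way. A tensor with both properties kills
$\chi(a,e)$, and therefore
\[
\chi[vu^iv\,w\,uv^ju]=0\qquad\text{for all words }w\text{ and }i,j\ge0.
\]
Among the words which begin with $v$ and end with $u$, there remain
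only the $vu^iv^ju$ with $i,j\ge1$ and $(i,j)\ne(1,1)$. Such a word
occurs exactly once in $vu^i\sh v^ju$. The other words of this shuffle
begin with $v$, end with $u$, and have the same bidegree, so $\chi$
vanishes on them. By primitivity, $\chi[vu^iv^ju]=0$ as well.

Thus $\chi$ vanishes on all words which begin with $v$ and end
with $u$. Shuffling such a word with $v^j$, and using induction on the
number of final letters $v$, we see that it vanishes on all words
beginning with $v$. Lemma~\ref{lem:shuffle} and $\chi[u^n]=0$ now give
$\chi=0$.

It follows that $\rho\pi=-\pi$ and that reversal holds through
degree $n$. Since $\sigma g=g^{-1}$, we have through this degree
\[
\sigma\Pi=g^{-1}\Phi(a,b)^{-1}=g^{-1}\Phi(b,a)=g^{-1}\Pi^{-1}g.
\]
Hence $\sigma\pi=-\pi$. Lemma~\ref{lem:dihedral} gives $\pi=0$, a
contradiction.
\end{proof}

\section{Motivic relations and the Maurer--Cartan equation}
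\label{sec:motivic}

We now work over $\Q$. Let $\mathcal H$ be the algebra of motivic
multiple zeta values, and let $d_n$ be the dimension of the weight $n$
part of the free Lie algebra with one generator in each odd weight at
least $3$. We use the following results.
\begin{enumerate}
\item The motivic associator, whose coefficients generate
$\mathcal H$, satisfies the associator equations: the prounipotent
motivic Galois group of mixed Tate motives over $\Z$ acts on it
through $\mathrm{GRT}_1$ (see \cite{FurushoFour}).
\item $\mathcal H$ is a polynomial algebra with one generator of
weight $2$ and $d_n$ generators of each weight $n\ge3$ \cite{Brown}.
\item The Lie solutions of degree at least two of the linearized
pentagon equation form $\grt\oplus\Q\,[u,v]$. The normalized
group-like solutions of the pentagon equation without quadratic term
form $\mathrm{GRT}_1$ \cite{FurushoPentagon}.
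\item The weight $n$ part of $\grt$ has dimension at most $d_n$
(\cite{OpenAI}; see \cite[Theorem~1.1]{Willwacher}).
\end{enumerate}

Let $\mathcal Z=\Q[z_w]$, where $w$ runs over the words which begin
with $v$ and contain $u$. Let
$I_{\mathrm{low}},I_{\mathrm{up}}\subset\mathcal Z$ be the ideals
generated by the two families for the series $1+\sum z_ww$.

\begin{cor}\label{cor:motivic}
Send $z_w$ to the coefficient of $\rev w(e_0,e_1)$ in the motivic
associator. This gives an isomorphism
\[
\mathcal Z/I_{\mathrm{low}}\xrightarrow{\sim}\mathcal H.
\]
Moreover,
$I_{\mathrm{low}}^5\subset I_{\mathrm{up}}\subsetneq I_{\mathrm{low}}$,
and the two ideals become equal after inverting any one of the $z_w$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:lower}, the graded algebra
$\mathcal Z/I_{\mathrm{low}}$ represents $\Pent$. The identification
of this algebra with $\mathcal H$ is the usual consequence of
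(1)--(4). Indeed, it surjects onto $\mathcal H$ by (1). Its
indecomposables are dual to the tangent space of $\Pent$ at $1$. By
(3) and (4), it is generated by one element of weight $2$ and at most
$d_n$ elements of each weight $n\ge3$. By (2), the surjection is an
isomorphism. The assertions about $I_{\mathrm{up}}$ follow from
Theorems~\ref{thm:lower} and~\ref{thm:upper}, applied over
$\mathcal Z/I_{\mathrm{low}}$, $\mathcal Z/I_{\mathrm{up}}$, and
$\Q[\varepsilon]/(\varepsilon^2)$.
\end{proof}

In \cite[Appendix~C]{Markarian}, the two families for series without
linear terms are written as the Maurer--Cartan equation of a
differential graded Lie algebra $\mathfrak l$.

\begin{cor}
For commutative $\Q$-algebras $k$ there is a natural bijection
\[
\operatorname{MC}(\mathfrak l\widehat\otimes k)\simeq
(\operatorname{Spec}\mathcal H)(k)\times\bigl(1+v^2k[[v]]\bigr)
\times u\A_{\ge1}.
\]
In the first factor, the locus where the quadratic coefficient
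vanishes is isomorphic to the prounipotent motivic Galois group of
mixed Tate motives over $\Z$.
\end{cor}

\begin{proof}
Send $\Phi$ to $(\Psi,h,\Phi-\Psi h)$, in the notation of
Theorem~\ref{thm:lower}, and apply Corollary~\ref{cor:motivic}. The
locus in question is the spectrum of
$\mathcal H/(\zeta^{\mathfrak m}(2))$, which is the coordinate ring of
that group by \cite{Brown}.
\end{proof}

\appendix

\section{Fox derivatives for six markings}
\label{app:six}

We prove the three parts of Lemma~\ref{lem:six}.

\subsection{Commutation}

Let $\partial'$ be $\partial'_{34}$ or $\partial'_{45}$. By
\eqref{eq:six-decompositions}, $R_6$ is the sum of the subspaces
\[
C_1,\qquad r_{14}R_6,\qquad r_{1j}C_4,\qquad r_{1j}r_{4l}R_6,
\]
where $j\in\{2,3,6\}$ and $l\in\{1,2,3,5\}$.

Applying $\iota_2$ to the second decomposition in
\eqref{eq:two-decompositions} gives
\[
C_1=\ser{r_{23},E_2}\oplus r_{34}C_1\oplus r_{45}C_1\oplus r_{24}C_1,
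\]
and the first summand lies in $C_4$. Thus $\partial'$ preserves $C_1$,
and both $\partial_{16}\partial'$ and $\partial'\partial_{16}$ vanish
on it. Both vanish on $r_{14}R_6$. Both vanish on $r_{1j}C_4$, since
this subspace and its image under $\partial_{16}$ lie in $C_4$.

On the last subspace write
$r_{1j}r_{4l}x=r_{4l}r_{1j}x+[r_{1j},r_{4l}]x$. The commutator is zero
or $\pm[r_{4j},r_{14}]$, where
$r_{46}=-r_{14}-r_{24}-r_{34}-r_{45}$. Hence
$\partial'([r_{1j},r_{4l}]x)$ is a multiple of $r_{14}x$, which is
killed by $\partial_{16}$. Both compositions therefore send
$r_{1j}r_{4l}x$ to $\partial_{16}(r_{1j})\,\partial'(r_{4l})\,x$.

\subsection{The ideal}

Write $R_6=\ser{r_{14},r_{24},r_{34},r_{45}}\otimes C_4$. Let $I_0$ be
the ideal generated by $r_{24}$ in the first factor. For $i,j\ne4$,
the commutator $[r_{ij},r_{24}]$ is zero or of the form
$[r_{24},r_{4l}]$. Hence commutators with the generators of $C_4$
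preserve $I_0$, and $I=I_0\otimes C_4$. This gives the direct sum in
part (2). Removing an initial $r_{34}$ or $r_{45}$ from a word
containing $r_{24}$ leaves such a word, which gives the stability.

\subsection{The second derivative}

Put $\mathfrak j=r_{12}R_6+r_{13}R_6$ and $\widetilde H=H(B_3,E_3)$.
Since $B_3$ and $E_3$ commute with $r_{12}$ and $r_{13}$, we have
$\widetilde H\mathfrak j\subset\mathfrak j\subset\ker\partial_{16}$.
So $x$ does not contribute.

The map $\iota_4$ sends $a,e,s$ to $r_{12}+r_{13},r_{16},r_{14}$.
Therefore
\begin{equation}\label{eq:iota-four}
\partial_{16}\bigl(\iota_4(r)z\bigr)=\iota_4(\partial_er)\,z
\qquad(r\in aR+eR+sR,\ z\in R_6).
\end{equation}
Write $\widetilde H=H_0+\iota_4(K)$, where
\[
H_0=\iota_4\bigl(H(b,c)\bigr),\qquad K=H(b+s,c)-H(b,c).
\]
The reflection of \eqref{eq:fox-entries} gives $K\in e\nu+aR+sR$. The
element $H_0$ commutes with $E_1$. By \eqref{eq:iota-four},
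\[
\partial_{16}(\widetilde HE_1y)=H_0y+\iota_4(\nu)E_1y
=\widetilde Hy-\iota_4(K)y+\iota_4(\nu)E_1y.
\]
Apply $\partial_{16}$ once more. The first term is killed, and the
second gives $-\iota_4(\nu)y$. The element $\nu$ belongs to the ideal
generated by $s$, hence to $\ker p_1=aR+eR+sR$. So
\eqref{eq:iota-four} applies to the third term and gives
$\iota_4\bigl((\partial_e\nu)e\bigr)y$. This proves part (3).

\end{document}
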